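# A short proof of the pointwise limit theorem for the log-concave maximum likelihood estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Balabdaoui, Rufibach and Wellner on the joint limit law of the log-concave maximum likelihood estimator and its derivative, for every order of flatness. The proof includes existence and uniqueness of the limiting "invelope" process. After rescaling, the estimator solves an obstacle problem exactly. Two integration-by-parts estimates show that this problem is stable for every noise path of at most linear growth. The noise is then handled by Doob's inequality and the central limit theorem.

## 1. Introduction

### The theorem

Let $X_1,\dots,X_n$ be independent with log-concave density $f_0=e^{\varphi_0}$ and distribution function $F_0$. Let $\mathbb F_n$ be their empirical distribution function. The maximum likelihood estimator is $\hat f_n=e^{\hat\varphi_n}$, where $\hat\varphi_n$ maximizes
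$$L(\varphi)=\int\varphi\,d\mathbb F_n-\int e^{\varphi(x)}\,dx$$
over concave $\varphi:\mathbb R\to[-\infty,\infty)$. Its distribution function is $\hat F_n$. Derivatives of estimators are left derivatives.

We make the assumptions (A1)–(A4) of [1]. That is, $f_0(x_0)>0$ and, for some $k\ge2$, the function $\varphi_0$ is $C^k$ near $x_0$, with $\varphi_0^{(j)}(x_0)=0$ for $2\le j<k$ and $\varphi_0^{(k)}(x_0)\ne0$. Put
$$f_*=f_0(x_0),\qquad \kappa=\frac{|\varphi_0^{(k)}(x_0)|}{(k+2)!},\qquad \lambda=(k+2)(k+1)k(k-1).$$
By Taylor's formula and concavity, $k$ is even and
$$\varphi_0''(x)=-\kappa\lambda\,|x-x_0|^{k-2}\,(1+o(1))\qquad(x\to x_0).\tag{1}$$

An **invelope** of a continuous function $Y:\mathbb R\to\mathbb R$ is a function $H\in C^2(\mathbb R)$ such that

- $H\le Y$;
- $H''$ is concave;
- $H''$ is affine on every interval on which $H<Y$.

The last condition says that the slope of $H''$ decreases only where $H=Y$. Equivalently, $\int(Y-H)\,dH'''=0$, as in [1, (4.25)].

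Let $W$ be two-sided Brownian motion with $W(0)=0$, and set
$$Q(t)=-|t|^{k+2},\qquad Y_k(t)=\int_0^tW(r)\,dr+Q(t).$$
For $t<0$, [1] writes $\int_t^0$ in place of $\int_0^t$. This gives a process with the same law.

**Theorem** ([1, Theorem 2.1]). *Almost surely, $Y_k$ has exactly one invelope $H_k$, and $H_k'''(0)$ exists. Moreover,*
$$\begin{pmatrix}n^{k/(2k+1)}(\hat\varphi_n-\varphi_0)(x_0)\\ n^{(k-1)/(2k+1)}(\hat\varphi_n'-\varphi_0')(x_0)\end{pmatrix}\xrightarrow{d}\begin{pmatrix}C_kH_k''(0)\\ D_kH_k'''(0)\end{pmatrix}$$
*and*
$$\begin{pmatrix}n^{k/(2k+1)}(\hat f_n-f_0)(x_0)\\ n^{(k-1)/(2k+1)}(\hat f_n'-f_0')(x_0)\end{pmatrix}\xrightarrow{d}\begin{pmatrix}c_kH_k''(0)\\ d_kH_k'''(0)\end{pmatrix},$$
*where*
$$C_k=(\kappa/f_*^{k})^{1/(2k+1)},\quad D_k=(\kappa^3/f_*^{k-1})^{1/(2k+1)},\quad c_k=f_*C_k,\quad d_k=f_*D_k.$$

### Previous proofs

The proof in [1] rests on two papers of Groeneboom, Jongbloed and Wellner. The first [8] is devoted to the invelope and proves its existence and uniqueness for $k=2$. The second [9] develops the tightness and convergence arguments for convex estimators, building on Mammen [11].

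To these, [1] adds a bound on the gaps between knots, proved with entropy estimates of Kim–Pollard type [10], and an expansion that passes from densities to log-densities. For tightness of the estimator and identification of the limit, it refers to the arguments of [8, 9]. The later treatments known to me, including [3, 4, 7], follow or build on this scheme. I know of no simpler proof in the literature.

### What is new

The contribution is the proof. It keeps the usual outline of rescaling, extracting a limit and identifying it, but replaces the technical steps.

| Step | In [1, 8, 9] | Here |
|---|---|---|
| Knot gaps, tightness of the estimator and of the integration constants | Separate stochastic arguments, with entropy bounds | One deterministic estimate (Lemma 1) and concavity |
| Density versus log-density | Expansions of order $k$ and modified local processes | The exact identity (6) |
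| Uniqueness of the invelope | Probabilistic analysis, written for $k=2$ | The same estimate and a cutoff (Lemma 2), for all $k$ |
| Existence of the invelope | A separate construction | A by-product of convergence |
| Passage to the limit | Six processes, in uniform and Skorokhod topologies | Arzelà–Ascoli (Lemma 3) |

No result of [1, 8, 9] is used. Besides textbook analysis and probability, we use two basic facts, which are also inputs to [1]. Neither contains a rate of convergence.

**(F1)** For $n\ge2$, the maximizer $\hat\varphi_n$ exists and is unique. It is continuous and piecewise linear on $[\min X_i,\max X_i]$, and equals $-\infty$ elsewhere [5, Theorem 2.1].

**(F2)** $\int|\hat f_n-f_0|\to0$ almost surely ([12]; see also [2, Theorem 4]).

Some ideas have antecedents. Testing the optimality condition against the estimation error is standard; see [5, Appendix A.3]. Lemma 1 does this on a single linear piece, and is a local relative of the Marshall-type inequality in [6]. Comparing two invelopes through $\int(H_1''-H_2'')^2$ goes back to [8]. The cutoff in Lemma 2 is Caccioppoli's device from elliptic equations.

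## 2. A deterministic obstacle problem

Convergence of functions means locally uniform convergence, and $C(\mathbb R)$ carries this topology. For $M\ge\lambda$, let $\mathcal Z_M$ be the set of locally Lipschitz functions $Z:\mathbb R\to\mathbb R$ with
$$Z(0)=0,\qquad |Z'(t)|\le M(1+|t|)\quad\text{a.e.}$$
By Arzelà–Ascoli, $\mathcal Z_M$ is compact in $C(\mathbb R)$.

An **$M$-system** on an open interval $I$ consists of $Z\in\mathcal Z_M$ and real functions $V,g,p,w$ on $I$, with $V,p\in C^2(I)$, such that:

- **(S1)** $V\le Z$, and $g$ is concave on $I$ and affine on every interval on which $V<Z$;
- **(S2)** $V''=w\,(g-p)$;
- **(S3)** $M^{-1}\le w\le M$ and $M^{-1}|t|^{k-2}\le-p''(t)\le M|t|^{k-2}$.

A *contact point* is a point of $I$ where $V=Z$. In the application, $g$ is the estimator, $p$ is the truth and $Z$ is the integrated noise.

If $Z\in\mathcal Z_M$ and $H$ is an invelope of $Z+Q$, then
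$$(Z,V,g,p,w)=(Z,\;H-Q,\;H'',\;Q'',\;1)\tag{2}$$
is an $M$-system on $\mathbb R$. No cubic lies below $Z+Q=-|t|^{k+2}+O(t^2)$ on a half-line. Hence the set of points near which $H''$ is not affine is unbounded in both directions. All these points are contact points.

In this section, $\lesssim$ hides constants that depend only on $k$ and $M$.

**Lemma 1 (a priori bound).** *In an $M$-system, every $t$ lying between two contact points satisfies*
$$|V'(t)|\lesssim1+|t|,\qquad 0\le Z(t)-V(t)\lesssim(1+|t|)^{4/3}.$$

*Proof.* At a contact point $c$ we have $V(c+h)-V(c)\le Z(c+h)-Z(c)$ for small $h$ of either sign. Therefore
$$|V'(c)|\le M(1+|c|).\tag{3}$$
So we may assume that $t\in(a,b)$, where $a,b$ are contact points and $V<Z$ on $(a,b)$. Put
$$u=g-p,\qquad \ell=b-a,\qquad m=\max(|a|,|b|),\qquad A=\max_{[a,b]}|u|.$$
Then $\ell\le2m$. On $[a,b]$ the function $g$ is affine, so $u''=-p''\ge0$ there.

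On the quarter of $[a,b]$ next to an endpoint of modulus $m$, all points have modulus at least $m/2$. The second difference of $u$ across that quarter, with step $\ell/8$, is therefore at least $(\ell/8)^2(m/2)^{k-2}/M$. It is also at most $4A$. Thus
$$\ell^2m^{k-2}\lesssim A.\tag{4}$$
By (S3) and (4), $|u''|\lesssim A/\ell^2$ on $[a,b]$. By the mean value theorem, $|u'|\le2A/\ell$ somewhere in $[a,b]$. Hence $|u'|\lesssim A/\ell$ throughout $[a,b]$. In particular, $|u|\ge A/2$ on a subinterval of length $\gtrsim\ell$.

Since $Z-V$ is nonnegative and vanishes at $a$ and $b$,
$$\int_a^bu'\,(Z-V)'=-\int_a^bu''\,(Z-V)\le0.$$
Combining these facts with (S2) and (3) gives
$$\ell A^2\lesssim\int_a^bwu^2=\int_a^buV''=[uV']_a^b-\int_a^bu'V'\le[uV']_a^b-\int_a^bu'Z'\lesssim A(1+m).$$
So $\ell A\lesssim1+m$.

By (4), $\ell^{k+1}\lesssim\ell^3m^{k-2}\lesssim1+m$, and hence $\ell\lesssim(1+m)^{1/3}$. As $m\le|t|+\ell$, this also gives $1+m\lesssim1+|t|$. Finally, on $[a,b]$,
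$$|V'|\le|V'(a)|+M\ell A\lesssim1+m,\qquad Z-V\le\int_a^b|Z'-V'|\lesssim\ell(1+m)\lesssim(1+m)^{4/3}.\qquad\square$$

The next proof needs only that the exponent $4/3$ is less than $3/2$.

**Lemma 2 (uniqueness).** *If $Z\in\mathcal Z_M$, then $Y=Z+Q$ has at most one invelope.*

*Proof.* Let $H_1,H_2$ be invelopes and put $\Delta=H_1-H_2$. Lemma 1, applied to (2), gives $|\Delta(t)|\lesssim(1+|t|)^{4/3}$.

The distributional derivative $\mu_i=-H_i''''$ is a nonnegative measure carried by $\{H_i=Y\}$. We have $\Delta\ge0$ on $\{H_1=Y\}$ and $\Delta\le0$ on $\{H_2=Y\}$. So, for every smooth $\eta\ge0$ with compact support,
$$0\ge\int\eta\Delta\,d(\mu_2-\mu_1)=\int(\eta\Delta)''\Delta''=\int\Big(\eta\,(\Delta'')^2+2\eta''\Delta\Delta''-\tfrac12\eta''''\Delta^2\Big).$$
The last equality follows by integration by parts, using $2\Delta'\Delta''=((\Delta')^2)'$ and $(\Delta')^2=\frac12(\Delta^2)''-\Delta\Delta''$.

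Fix a smooth $\chi$ that is supported in $[-2,2]$ and equals $1$ on $[-1,1]$. Take $\eta(t)=\chi(t/R)^4$ with $R\ge1$. Then $|\eta''''|\lesssim R^{-4}$ and $|\eta''|\lesssim R^{-2}\sqrt\eta$. The second bound gives
$$2|\eta''\Delta\Delta''|\le\tfrac12\eta\,(\Delta'')^2+CR^{-4}\Delta^2.$$
Therefore
$$\int_{-R}^R(\Delta'')^2\lesssim R^{-4}\int_{-2R}^{2R}\Delta^2\lesssim R^{-4+1+8/3}=R^{-1/3}.$$
Letting $R\to\infty$ shows that $H_1''=H_2''$, so $\Delta$ is affine. There are infinitely many points near which this common second derivative is not affine. At each of them $H_1=Y=H_2$. Hence $\Delta=0$. $\square$

**Lemma 3 (stability and existence).** *Let $(Z_n,V_n,g_n,p_n,w_n)$ be $M$-systems with contact points $a_n\to-\infty$ and $b_n\to\infty$. Suppose that $Z_n\to Z$, $p_n\to Q''$ and $w_n\to1$. Then $Z+Q$ has a unique invelope $H$, and $V_n\to H-Q$ and $g_n\to H''$.*

*Proof.* By Lemma 1, $V_n$ and $V_n'$ are bounded on each compact interval, uniformly for large $n$. By the mean value theorem, each fixed interval $[j,j+1]$ contains a point $t_{n,j}$ at which $V_n''$ is bounded uniformly in $n$. The same then holds for $g_n=p_n+V_n''/w_n$.

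Let $R\ge1$ be an integer. By concavity, the slopes of $g_n$ on $[-R,R]$ lie between the slopes of its chords over $[t_{n,R},t_{n,R+2}]$ and $[t_{n,-R-3},t_{n,-R-1}]$. These chord slopes are bounded, because both intervals have length at least $1$. Since $g_n(t_{n,0})$ is also bounded, the $g_n$ are uniformly bounded and uniformly Lipschitz on $[-R,R]$.

Every subsequence therefore has a further subsequence along which $g_n$ converges to a concave $g$, and $V_n(0)$ and $V_n'(0)$ converge. By (S2), $V_n\to V$ with $V''=g-Q''$. Clearly $V\le Z$. On a compact interval where $V<Z$, we eventually have $V_n<Z_n$. There $g_n$ is affine, and hence so is $g$.

Thus $H=V+Q$ is an invelope of $Z+Q$. Since $Z\in\mathcal Z_M$, Lemma 2 shows that it is the only one. So the whole sequence converges. $\square$

This also settles measurability. Apply Lemma 3 to systems of the form (2). It shows that the set of $Z\in\mathcal Z_M$ for which $Z+Q$ has an invelope is closed, and that $Z\mapsto(H,H'')$ is continuous on that set. Taking the union over integers $M$, we see that the invelope is a Borel function of $Z$.

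## 3. The estimator is an $M$-system

### Optimality conditions

Put
$$G_n(x)=\int_{-\infty}^x(\mathbb F_n-\hat F_n)(y)\,dy=\int(x-y)_+\,d(\mathbb F_n-\hat F_n)(y).$$
The function $y\mapsto\hat\varphi_n(y)-\theta(x-y)_+$ is concave for $\theta\ge0$. If $x$ is a kink of $\hat\varphi_n$, it is also concave for small $\theta<0$. The derivative of $L$ along this path at $\theta=0$ is $-G_n(x)$. This gives the familiar conditions of [5, Theorem 2.4]:
$$G_n\ge0,\qquad G_n=0\text{ at the kinks of }\hat\varphi_n.\tag{5}$$

### Rescaling

Define $s=s_n\to0$ and $\varepsilon=\varepsilon_n\to0$ by $\varepsilon=\kappa s^k$ and $nf_*s\varepsilon^2=1$. Explicitly,
$$s=(nf_*\kappa^2)^{-1/(2k+1)},\qquad \varepsilon=C_k\,n^{-k/(2k+1)},\qquad \varepsilon/s=D_k\,n^{-(k-1)/(2k+1)}.$$
Let $T$ be the tangent line of $\varphi_0$ at $x_0$. Writing $x=x_0+st$, set
$$g_n(t)=\frac{(\hat\varphi_n-T)(x)}{\varepsilon},\qquad p_n(t)=\frac{(\varphi_0-T)(x)}{\varepsilon},$$
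$$W_n(t)=\frac{(\mathbb F_n-F_0)(x)-(\mathbb F_n-F_0)(x_0)}{f_*s\varepsilon},\qquad Z_n(t)=\int_0^tW_n,\qquad V_n(t)=Z_n(t)-\frac{G_n(x)}{f_*s^2\varepsilon}.$$
The term $\mathbb F_n(x)$ cancels in $V_n'$. So on any open interval where $\hat\varphi_n$ and $\varphi_0$ are finite, $V_n$ is $C^2$ and
$$V_n''(t)=\frac{(\hat f_n-f_0)(x)}{f_*\varepsilon}=w_n(t)\,(g_n-p_n)(t),\qquad w_n(t):=\frac1{f_*}\int_0^1e^{\theta\hat\varphi_n(x)+(1-\theta)\varphi_0(x)}\,d\theta.\tag{6}$$

### Checking the hypotheses of Lemma 3

Choose $J=[x_0-\delta,x_0+\delta]$ inside an open interval on which $\varphi_0$ is finite and $C^2$. Take $\delta$ so small that, on $J$, we have $|\varphi_0-\varphi_0(x_0)|\le1$ and the factor $1+o(1)$ in (1) lies in $[\frac12,2]$. Put
$$\rho_n=\min\Big(1,\ \sup_J|\hat\varphi_n-\varphi_0|\Big),\qquad M_n=\sup_{t\in\mathbb R}\frac{|W_n(t)|}{1+|t|}.$$

We have $\rho_n\to0$ almost surely. Indeed, on the event in (F2), every subsequence of $\hat\varphi_n$ has a further subsequence converging to $\varphi_0$ almost everywhere. Concave functions that converge almost everywhere on an open interval to a finite continuous limit converge locally uniformly there.

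The following three statements are deterministic.

**(a)** *If $\rho_n<1$, then $(Z_n,V_n,g_n,p_n,w_n)$ is an $M$-system on $I_n=(-\delta/s,\delta/s)$ for every $M\ge\max(M_n,2\lambda)$.*

Here (S1) follows from (5), and (S2) is (6). For (S3), note that (1) and (6) give
$$-p_n''(t)=\lambda|t|^{k-2}(1+o(1)),\qquad|\log w_n(t)|\le\rho_n+|\varphi_0(x_0+st)-\varphi_0(x_0)|,\tag{7}$$
where $1+o(1)$ is the factor in (1) at $x=x_0+st$. Note also that $e^2<2\lambda$.

**(b)** *If $\rho_n\to0$, then $p_n\to Q''$ and $w_n\to1$.*

This follows from (7) and $p_n(0)=p_n'(0)=0$.

**(c)** *If $\rho_n\to0$, there are contact points $a_n\to-\infty$ and $b_n\to\infty$.*

By (1), $\varphi_0$ is not affine on $(x_0-\delta,x_0-\delta/2)$ or on $(x_0+\delta/2,x_0+\delta)$. So for large $n$, $\hat\varphi_n$ has a kink in each of these intervals. By (5), the kinks give contact points in $I_n$ of modulus at least $\delta/(2s)$.

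## 4. The noise

**Lemma 4.** *We have $\sup_n\mathbb EM_n^2<\infty$. Moreover, $Z_n$ converges in law in $C(\mathbb R)$ to $Z=\int_0^{\,\cdot}W$.*

*Proof.* Let $\xi_i=(X_i-x_0)/s$. For $t\ge0$, let $\pi(t)=\mathbb P(0<\xi_1\le t)$. Then
$$W_n(t)=\varepsilon\sum_{i=1}^n\big(1\{0<\xi_i\le t\}-\pi(t)\big).$$
We have $1-\pi(t)\ge F_0(x_0)>0$. Also $\pi(t)\le\|f_0\|_\infty st$, and log-concave densities are bounded.

Each process $1\{\xi_i\notin(0,t]\}/(1-\pi(t))$ is a martingale in $t$. Hence so is $W_n(t)/(1-\pi(t))$. Doob's inequality gives
$$\mathbb E\sup_{0\le t\le R}W_n(t)^2\le\frac{4n\varepsilon^2\pi(R)}{1-\pi(R)}\le CR,$$
with $C$ independent of $n$ and $R$. By reflection, a bound of the same form holds on $[-R,0]$. Therefore
$$\mathbb EM_n^2\le\sum_{j\ge0}4^{1-j}\,\mathbb E\sup_{|t|\le2^j}W_n(t)^2\le C'\sum_{j\ge0}2^{-j}.$$
Since the sets $\mathcal Z_M$ are compact, $(Z_n)$ is tight.

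By Fubini's theorem, any fixed linear combination of values of $Z_n$ equals
$$\int h\,dW_n=\varepsilon\sum_{i=1}^n\big(h(\xi_i)-\mathbb Eh(\xi_i)\big)$$
for a fixed bounded $h$ with compact support. The same combination of values of $Z$ equals $\int h\,dW$, which has law $N(0,\int h^2)$. The summands above are independent and uniformly $O(\varepsilon)$. Their total variance is
$$f_*^{-1}\int h(t)^2f_0(x_0+st)\,dt+O(s)\longrightarrow\int h^2.$$
Lindeberg's theorem now gives convergence of the finite-dimensional distributions. $\square$

**Lemma 5.** *Almost surely, any invelope $H$ of $Y_k$ satisfies $H(0)<Y_k(0)$. In particular, $H''$ is affine near $0$.*

*Proof.* Write $Y_k=Z+Q$, and suppose that $H(0)=Y_k(0)=0$. Since $Y_k-H$ is nonnegative and $C^1$, we get $H'(0)=Y_k'(0)=0$. As $H$ is $C^2$, it follows that $Z(t)\ge H(t)\ge-Ct^2$ near $0$, for some finite $C$.

On the other hand, by Brownian scaling the events $\{Z(1/j)\le-j^{-3/2}\}$ all have the same positive probability. So infinitely many of them occur with positive probability. By Blumenthal's zero–one law, that probability is $1$. This contradicts the lower bound on $Z$. $\square$

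## 5. Proof of the theorem

By Lemma 4 and Prokhorov's theorem, every subsequence has a further subsequence along which $(Z_n,M_n,\rho_n)$ converges in law in $C(\mathbb R)\times\mathbb R^2$. The limit is $(Z,M_\infty,0)$, where $Z$ is integrated Brownian motion and $M_\infty<\infty$.

By Skorokhod's representation theorem, we may assume that this convergence is almost sure. The kinks of $Z_n$ determine the ordered sample, so all the objects of Section 3 are defined on the new probability space, with their original joint law for each $n$.

For almost every outcome, $(M_n)$ is bounded and $\rho_n\to0$. By (a)–(c), Lemma 3 applies. Thus $Y_k=Z+Q$ has a unique invelope $H_k$, and
$$g_n\to H_k''\quad\text{locally uniformly, almost surely.}\tag{8}$$
By Lemma 5, $H_k''$ is differentiable at $0$. Since the $g_n$ are concave, (8) implies $g_n'(0)\to H_k'''(0)$.

The invelope is a Borel function of $Z$, so its law does not depend on the subsequence. Hence, along the full sequence,
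$$\left(\frac{(\hat\varphi_n-\varphi_0)(x_0)}{\varepsilon},\ \frac{(\hat\varphi_n'-\varphi_0')(x_0)}{\varepsilon/s}\right)=\big(g_n(0),\,g_n'(0)\big)\xrightarrow{d}\big(H_k''(0),\,H_k'''(0)\big).$$
Inserting the values of $\varepsilon$ and $\varepsilon/s$ gives the first limit.

For the second limit, use $\hat f_n(x_0)=f_*e^{\varepsilon g_n(0)}$ and $\hat f_n'=\hat f_n\hat\varphi_n'$. These give
$$\frac{(\hat f_n-f_0)(x_0)}{\varepsilon}=f_*g_n(0)+o_p(1)$$
and
$$\frac{(\hat f_n'-f_0')(x_0)}{\varepsilon/s}=\hat f_n(x_0)\,g_n'(0)+s\,\varphi_0'(x_0)\,\frac{(\hat f_n-f_0)(x_0)}{\varepsilon}=f_*g_n'(0)+o_p(1).$$
This completes the proof. $\blacksquare$

**Remark.** The smoothness assumption was used only through (1) and the fact that $\varphi_0$ is $C^2$ near $x_0$. The theorem therefore holds, with the same proof, whenever these two conditions hold for some real $k\ge2$ and some $\kappa>0$.

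## 6. The mode

The limit law for the mode [1, Theorem 3.6] also follows from (8).

**Corollary.** *Suppose that $f_0$ is $C^2$ near its mode $x_0$ and that $f_0''(x_0)<0$. Let $\hat m_n$ be the smallest maximizer of $\hat f_n$. Then $H_2''$ almost surely has a unique maximizer, and*
$$n^{1/5}(\hat m_n-x_0)\xrightarrow{d}\left(\frac{(4!)^2f_0(x_0)}{f_0''(x_0)^2}\right)^{1/5}\operatorname*{arg\,max}_tH_2''(t).$$

*Proof.* Since $H_2\le Y_2=-t^4+O(t^2)$, the concave function $H_2''$ is not bounded below on any half-line. So it tends to $-\infty$ at both ends and attains its maximum.

For fixed $r$, the process $t\mapsto Y_2(r+t)$ is a copy of $Y_2$ plus a polynomial of degree at most three whose $t^3$ coefficient is $-4r$. By uniqueness, adding such a polynomial to a function adds it to the invelope. Hence $H_2'''(r)$ has the law of $H_2'''(0)-24r$.

It follows that $\mathbb P(H_2'''(r)=0)=0$ for all but countably many $r$. Using a countable dense set of such $r$, we see that almost surely $H_2''$ is constant on no interval. Its maximizer is therefore unique.

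Here $k=2$ and $T$ is constant, so $(\hat m_n-x_0)/s$ maximizes $g_n$. By (8) and concavity, it converges in law to the maximizer of $H_2''$. Finally, $s=(nf_*\kappa^2)^{-1/5}$ and $\kappa=|f_0''(x_0)|/(4!\,f_*)$, which gives the constant. $\square$
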